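\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{quest}[subsection]{Question}

\newcommand{\ssec}{\subsection}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\Zl}{{\mathbb Z}_\ell}
\newcommand{\Fl}{{\mathbb F}_\ell}
\newcommand{\Qlb}{\overline{\mathbb Q}_\ell}
\newcommand{\Flb}{\overline{\mathbb F}_\ell}
\newcommand{\bO}{{\mathbf O}}
\newcommand{\pH}{{}^p\!H}
\newcommand{\ptau}{{}^p\tau}
\newcommand{\pD}{{}^p\!D}
\newcommand{\Eu}{\operatorname{Eu}}
\newcommand{\ord}{\operatorname{ord}}

\title{Torsion and hard Lefschetz in abelian covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

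\section{Introduction}

\ssec{}

In this note we show that Gabber's theorem on torsion in $\ell$-adic
cohomology holds for all abelian covers of a given variety at once.
We begin by stating the problem.

Let $k$ be an algebraically closed field of characteristic $p\geq 0$.
Let $X$ be a connected smooth projective variety over $k$ of dimension $n$,
and $\eta$ the class of an ample line bundle. Throughout, $\ell$ denotes a
prime different from $p$, and Tate twists are omitted.

Gabber \cite{Ga} proved that $H^*(X,\Zl)$ is torsion-free for almost all $\ell$.
The same set of exceptional primes serves for all members of an algebraic family.
This says nothing about the collection of \'etale covers of $X$, whose degrees
are unbounded.

\begin{quest} \label{question}
Is there a finite set of primes, outside of which $H^*(Y,\Zl)$ is torsion-free and
satisfies hard Lefschetz for every abelian \'etale cover $Y\to X$ of degree
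prime to $\ell$? How large can the exponent of the torsion be in the remaining cases?
\end{quest}

Our main result answers both parts:

\begin{thm} \label{main}
There is an integer $N=N(X,\eta)\geq 1$ with the following property. For every
$\ell$, every connected abelian \'etale cover $Y\to X$ of degree $d$, and all $i,j\geq 0$,
the integer $N\cdot d^2$ annihilates the torsion of $H^i(Y,\Zl)$, as well as the
kernel and cokernel of
$$\eta^j:H^{n-j}(Y,\Zl)\to H^{n+j}(Y,\Zl).$$
In particular, if $\ell\nmid Nd$, then $H^*(Y,\Zl)$ is torsion-free and satisfies
hard Lefschetz.
\end{thm}

The degree $d$ may be divisible by $p$. Some dependence on $d$ is unavoidable, as the
case $j=n$ shows.

\ssec{}

We will deduce Theorem \ref{main} from a sharper statement about characters.
Fix embeddings $\overline\QQ\to\Qlb$, and let $\Pi(X)$ be the group of continuous
characters $\pi_1(X)\to \overline\QQ{}^\times$ of finite order. A character
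$\chi\in\Pi(X)$ defines a rank one local system $L_\chi$ over the ring of integers $\bO$
of any large enough finite extension of $\QQ_\ell$. We write $H^i(X,\chi)$ for
$H^i(X,L_\chi)$.

\begin{thm} \label{characters}
There is an integer $N=N(X,\eta)\geq 1$ such that for all $\ell$ and all $\chi\in\Pi(X)$,
the torsion of $H^i(X,\chi)$ and the kernel and cokernel of
$$\eta^j:H^{n-j}(X,\chi)\to H^{n+j}(X,\chi)$$
are annihilated by $N$ if $\ell\nmid\ord(\chi)$, and by $N\ell$ otherwise.
\end{thm}

The factor $\ell$ cannot be dropped: if $X$ is an elliptic curve and $\chi$ has order
$\ell$, then $H^2(X,\chi)=\bO/(1-\zeta_\ell)$. For coefficients of characteristic $\ell$ we obtain:

\begin{cor} \label{mod l}
For every $r$ there is $\ell_0=\ell_0(X,\eta,r)$ such that the following holds for
$\ell>\ell_0$. Let $V$ be an $\Flb$-local system of rank $r$ on $X$, whose monodromy
group has order prime to $\ell$ (this is automatic for $r=1$). Then $H^*(X,V)$ satisfies
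hard Lefschetz, and $V$ has the same Betti numbers as its lift to characteristic $0$
with the same monodromy group.
\end{cor}

For a single prime no smoothness or properness is needed. The following may be compared
with Washington's theorem \cite{Wa} on class groups in cyclotomic towers.

\begin{thm} \label{one prime}
Fix $\ell$. Let $U$ be a separated scheme of finite type over $k$, with a morphism $a$ to
an abelian variety $A$. Then one power of $\ell$ annihilates the torsion of
$H^i(U,a^*L_\chi)$ and $H^i_c(U,a^*L_\chi)$ for all $i$ and all $\chi\in\Pi(A)$.
\end{thm}

\ssec{}

Let us explain what was known. For a general space the analog of
Theorem \ref{main} is false: the torsion in the cyclic covers of a knot can grow
exponentially \cite{Ri}. For complex varieties one can approach the question
topologically. All the groups involved are specializations of one finite complex over
the noetherian ring $\ZZ[H_1(X)]$, whose jump loci were described by Simpson \cite{Si};
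see \cite{LL} for results on homology growth in this setting. In characteristic $p$ no such
complex is available, and this is the case that we are interested in.

There, with $\Qlb$-coefficients, generic vanishing was proved by Weissauer \cite{We}, and
hard Lefschetz for all rank one local systems by Esnault and Kerz \cite{EK}. With
$\Fl$-coefficients, Roy Choudhury and Shuddhodan \cite{RS} recently obtained Betti number
estimates, generic vanishing, and Artin vanishing along the $\ell$-adic tower of an abelian
variety. They also mention questions of Esnault on the defect of hard Lefschetz with finite and
integral coefficients. The cokernels of $\eta^j$ in towers are studied in \cite{HL}.
In all of these works $\ell$ is fixed.

In the other direction, Orgogozo \cite{Or} and Cadoret, Hui and Tamagawa \cite{CHT}
extend Gabber's theorem to further statements about almost all $\ell$, but for a fixed variety or
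morphism. We are not aware of an earlier result on Question \ref{question} in characteristic
$p$ that is uniform both in $\ell$ and in the cover.

Our constant $N$ is not explicit. We say nothing about $\ell=p$, or about non-abelian
covers beyond Corollary \ref{mod l}.

\ssec{}

The idea is to control all characters by means of one auxiliary variety. Let $A$ be the
Albanese variety of $X$, and $g=\dim A$. If a twist of a perverse sheaf $P$ on $A$ has
cohomology in a positive degree, then the same twist of the $(g+1)$-fold convolution of $P$
has cohomology in a degree greater than $g$. Such cohomology can only come from sheaves of Euler
characteristic $0$, and these have a very simple form. With $\Qlb$-coefficients this argument is
due to Kr\"amer and Weissauer \cite{KW}. We observe that over $\bO$ it loses nothing on
annihilators. It then remains to control, for all $\ell$, the direct image of $\Zl$ under
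the single morphism $X^{g+1}\to A$.

\medskip

The paper is organized as follows. In Sect.~\ref{review} we collect the facts that we need about
perverse sheaves on abelian varieties. In Sect.~\ref{reduction} we reduce Theorems \ref{main} and
\ref{characters} and Corollary \ref{mod l} to a vanishing statement, Theorem \ref{vanishing}, and an
integral form of the relative hard Lefschetz theorem, Theorem \ref{RHL}.

In Sect.~\ref{sect vanishing} we prove Theorem \ref{vanishing} (using Theorem \ref{RHL}) and
Theorem \ref{one prime}. In Sect.~\ref{sect RHL} we reduce Theorem \ref{RHL} to a statement about
the cohomology of one projective variety, which is proved in the Appendix. These last two sections
do not depend on Sects.~\ref{reduction} and \ref{sect vanishing}.

\section{Review of perverse sheaves on abelian varieties} \label{review}

\ssec{}

We write $D(Y,\bO)$ for the bounded constructible derived category; all functors are derived.
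The ring $\bO$ will be enlarged whenever convenient. This is harmless, since extension
of scalars is faithfully flat. For $K\in D(Y,\bO)$ we denote by $K_\QQ$ the
corresponding $\Qlb$-complex.

We use the perverse t-structure on $D(Y,\bO)$ whose heart is noetherian
(\cite{BBD}, 3.3 and 4.0; see also \cite{Ju}). Let $\varpi$ be a uniformizer. A perverse sheaf $P$ is
\emph{torsion-free} if $\varpi:P\to P$ is injective. A complex is a torsion-free perverse sheaf
if and only if its reduction modulo $\varpi$ is perverse, so this class is stable under Verdier
duality $\DD$. Every perverse sheaf has a largest torsion subobject. It is killed by a power of $\ell$,
and the quotient is torsion-free. If $P\neq0$, then $P/\varpi P\neq 0$.

With $\Qlb$-coefficients we will use the decomposition theorem, the global invariant cycle theorem
and the relative hard Lefschetz theorem (\cite{BBD}, 6.2.5, 6.2.8, 6.2.10). They hold over $k$ by
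the usual reduction to a finite field.

\ssec{}

Let $A$ be an abelian variety of dimension $g$. The group $\pi_1(A)$ is abelian and torsion-free,
so $\Pi(A)$ is divisible. For an abelian subvariety $B$, with quotient map $q:A\to A/B$, we have
an exact sequence
$$1\to \Pi(A/B)\overset{q^*}\longrightarrow \Pi(A)\to\Pi(B)\to 1.$$
By a \emph{proper coset} we mean a subset $C=\chi_0\cdot q^*\Pi(A/B)$ of $\Pi(A)$ with $B\neq0$.

We abbreviate $K\otimes L_\chi$ to $K_\chi$. A perverse $\Qlb$-sheaf $F$ on $A$ is
\emph{of type $C$} if
$$F_{\chi_0}\simeq q^*Q[\dim B]$$
for some perverse sheaf $Q$ on $A/B$. This does not depend on the choice of $\chi_0\in C$.

\begin{lem} \label{cosets}
Let $C,C_1,\dots,C_s$ be proper cosets.

\smallskip

\noindent{\em (1)} The union of the $C_t$ is not all of $\Pi(A)$.

\smallskip

\noindent{\em (2)} If this union contains $C$, then there is an index $t$ such that every
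perverse sheaf of type $C$ is of type $C_t$.
\end{lem}

\begin{proof}
If a group is covered by finitely many cosets of subgroups, one of the subgroups has finite
index \cite{Ne}. A divisible group has no proper subgroup of finite index. This gives (1), and
shows in (2) that $C\subset C_t$ for some $t$. Let $B,B_t$ be the corresponding subvarieties.
Every character trivial on $\pi_1(B)$ is then trivial on $\pi_1(B_t)$. Hence $B_t\to A/B$ is zero
on Tate modules, i.e., $B_t\subset B$. So $q$ factors through $A/B_t$.
\end{proof}

\ssec{}

A $\Qlb$-complex on $A$ is \emph{arithmetic} if it is obtained by base change from a model of
$A$ over a finitely generated subfield $\kappa\subset k$. This notion is preserved by the standard
operations and by twists by $\Pi(A)$.

It is also inherited by simple constituents of perverse sheaves. Indeed, after enlarging $\kappa$,
such a constituent is the minimal extension of an irreducible local system on a variety with a
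rational point, and the Galois group acts projectively on the fiber at this point. A continuous projective
$\ell$-adic representation lifts to a linear one on an open subgroup.

Let $\Eu(F)$ be the Euler characteristic of $R\Gamma(A,F)$. By a theorem of Deligne \cite{Il}, it
does not change if $F$ is tensored with a rank one local system. A simple perverse sheaf $F$ is
\emph{negligible} if $\Eu(F)=0$. We will need the following two results.

\begin{thm} \label{quoted}
Let $F$ be an arithmetic perverse $\Qlb$-sheaf on $A$.

\smallskip

\noindent{\em (1)} There is a rank one local system $L$ with $H^i(A,F\otimes L)=0$ for $i\neq 0$.
In particular, $\Eu(F)\geq 0$.

\smallskip

\noindent{\em (2)} If $F$ is simple and negligible, then $F\simeq L\otimes q^*Q[\dim B]$ for a
non-zero abelian subvariety $B$, a perverse sheaf $Q$ on $A/B$, and a rank one local system $L$.
\end{thm}

Point (1) follows from \cite{EK}, Theorem 1.5; see also \cite{We} and \cite{RS}, Corollary 1.6.
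Point (2) is the Main Theorem of \cite{We}, combined with Lemma 6 there.

\begin{lem} \label{negligible}
Let $F$ be an arithmetic, simple, negligible perverse sheaf. There is a proper coset $C$ such
that $F$ is of type $C$ and $H^*(A,F_\chi)\neq 0$ for all $\chi\in C$.
\end{lem}

\begin{proof}
Write $F$ as in Theorem \ref{quoted}(2). The restriction of a cohomology sheaf of $F$ to a fiber
of $q$ is a sum of copies of a translate of $L|_B$. So the character $L|_B$ is determined by $F$, and is fixed by an
open subgroup of the Galois group of $\kappa$. By Weil's theorem on Frobenius eigenvalues, the coinvariants
of such a subgroup on $T_\ell(B)$ are finite. On the prime-to-$\ell$ part of $\pi_1(B)$, any
$\ell$-adic character has finite order. Hence $L|_B$ has finite order, and extends to an element of $\Pi(A)$.

After changing $Q$, we can thus write $F_{\chi_0}\simeq q^*Q[\dim B]$ with $\chi_0\in \Pi(A)$.
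The sheaf $Q$ is simple, and it is arithmetic, being a perverse cohomology sheaf of $q_*F_{\chi_0}$.
If it is negligible, we repeat the argument on $A/B$ and enlarge $B$. So we may assume $\Eu(Q)>0$.

For $\chi\in \chi_0\cdot q^*\Pi(A/B)$ we now have $F_\chi\simeq q^*Q'[\dim B]$ with
$\Eu(Q')>0$. Let $m$ be the top degree in which $Q'$ has cohomology. The sheaves $R^iq_*\Qlb$ are
constant, so $H^{m+2\dim B}(A,q^*Q')\simeq H^m(A/B,Q')\neq0$.
\end{proof}

\ssec{}

For a complex $K$ on $A$, let $K^{*r}$ be the direct image of $K^{\boxtimes r}$ under the sum map
$A^r\to A$. The pull-back of a rank one local system $L$ under this map is $L^{\boxtimes r}$. So, with
coefficients in $\bO$ or $\Qlb$, the K\"unneth formula gives
\begin{equation} \label{kunneth}
R\Gamma(A,K^{*r}\otimes L)\simeq R\Gamma(A,K\otimes L)^{\otimes r}.
\end{equation}

\begin{lem} \label{convolution}
If $F$ is an arithmetic perverse $\Qlb$-sheaf and $i\neq0$, then all simple constituents of
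$\pH^i(F^{*r})$ are negligible.
\end{lem}

\begin{proof}
Apply Theorem \ref{quoted}(1) to the direct sum of $F$ and all the $\pH^j(F^{*r})$. For the resulting $L$,
the dimension of $H^i(A,F^{*r}\otimes L)$ is $\Eu(\pH^i(F^{*r}))$. It is zero for $i\neq 0$ by
\eqref{kunneth}. Now use that $\Eu$ is additive, and non-negative on each constituent.
\end{proof}

\section{Reduction to a vanishing result} \label{reduction}

\ssec{}

We will work with families of modules $M_{\ell,\chi}$, indexed by a set of pairs $(\ell,\chi)$
with $\chi\in\Pi(A)$. By extension of scalars we regard $M_{\ell,\chi}$ as a module over the ring of
integers of $\Qlb$. Set
$$\epsilon(\ell,\chi)=\begin{cases}1-\zeta_\ell & \text{if } \ell\mid\ord(\chi),\\ 1&\text{otherwise.}\end{cases}$$
A family is \emph{bounded} if there are integers $N\geq1$ and $c\geq 0$ such that
$N\cdot\epsilon(\ell,\chi)^c$ annihilates $M_{\ell,\chi}$ for all $(\ell,\chi)$. Note that for any
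finite set of primes, powers of $\ell$ that do not depend on $\chi$ can be absorbed in $N$.

Bounded families are stable under subquotients and extensions. A map of families is an
\emph{almost isomorphism} if its kernel and cokernel are bounded. These are the maps that become
invertible in the Serre quotient, so they have the two-out-of-three property.

If $u:M\to M'$ is an almost isomorphism, the torsion of $M$ is bounded if and only if that of $M'$ is.
Indeed, $u$ induces a map of torsion submodules with the same kernel, and its cokernel embeds into that
of $u$.

\medskip

Here are the two statements on which the proof rests.

\begin{thm} \label{vanishing}
Let $a:X\to A$ be a morphism to an abelian variety of positive dimension, and put $K=a_*\Zl[n]$.
There are proper cosets $C_1,\dots,C_s$, independent of $\ell$, with the following property.
As $\ell$ varies and $\chi$ runs over the complement of their union, the modules
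$$H^i(A,\pH^j(K)_\chi),\quad i\neq 0,$$
and the torsion of $H^0(A,\pH^j(K)_\chi)$ form bounded families.
\end{thm}

\begin{thm} \label{RHL}
Let $f:X\to Y$ be a morphism to a projective variety, and put $K=f_*\Zl[n]$. For almost all $\ell$,
the perverse sheaves $\pH^j(K)$ are torsion-free, the maps
$\eta^j:\pH^{-j}(K)\to\pH^j(K)$, $j\geq 0$, are isomorphisms, and
$$K\simeq \bigoplus_j \pH^j(K)[-j].$$
\end{thm}

A decomposition theorem for ultraproduct coefficients (for which see \cite{Ca}) has been announced
by Cadoret and Zheng, and we claim no priority for Theorem \ref{RHL}. We include a proof because we know
of no published one.

For the rest of this section we assume these two theorems.

\begin{prop} \label{induction}
Let $a:X\to A$ be a morphism to an abelian variety, and fix $\chi_0\in\Pi(X)$. As $\ell$ and
$\chi\in\Pi(A)$ vary, the torsion of $H^i(X,\chi_0\cdot a^*\chi)$ is bounded, and
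$$\eta^j:H^{n-j}(X,\chi_0\cdot a^*\chi)\to H^{n+j}(X,\chi_0\cdot a^*\chi)$$
is an almost isomorphism.
\end{prop}

\begin{proof}
We use induction on $g=\dim A$, for all $(X,\eta,\chi_0)$ simultaneously.

\medskip

\noindent{\it Step 1.} Let $u:X_1\to X$ be the cyclic cover defined by $\chi_0$. The maps $u^*$ and $u_*$
commute with $\eta$, and $u_*u^*=\deg(u)$. If a scalar $\beta$ annihilates the torsion and the kernel and
cokernel of $\eta^j$ on $X_1$, then $\deg(u)\cdot\beta$ does so on $X$. So we may assume $\chi_0=1$.

If $g=0$, the assertion now follows from Theorem \ref{RHL} for $Y$ a point, together with hard
Lefschetz over $\QQ_\ell$ for the finitely many remaining primes. Assume $g>0$, and let $K$ and
$C_1,\dots,C_s$ be as in Theorem \ref{vanishing}. We can treat each $C_t$, and the complement of their
union, separately.

\medskip

\noindent{\it Step 2.} Write $C_t=\chi_t\cdot q^*\Pi(A/B)$. For $\chi=\chi_t\cdot q^*\chi'$ we apply the
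induction hypothesis to $q\circ a$ and the character $a^*\chi_t$. Since $\ord(\chi')$ divides
$\ord(\chi_t)\ord(\chi)$, the element $\epsilon(\ell,\chi')$ divides $\ord(\chi_t)\cdot\epsilon(\ell,\chi)$.
This proves the assertion for $\chi\in C_t$.

\medskip

\noindent{\it Step 3.} Let $\chi$ run over the complement of the cosets. Consider the maps
\begin{equation} \label{edge}
H^{n+j}(X,a^*\chi)=H^j(A,K_\chi)\longleftarrow H^j(A,\ptau_{\leq j}K_\chi)\longrightarrow H^0(A,\pH^j(K)_\chi).
\end{equation}
The kernel and cokernel of the left arrow are successive extensions of subquotients of the modules
$H^i(A,\pH^{j'}(K)_\chi)$ with $j'>j$ and $i+j'\in\{j-1,j\}$. For the right arrow the same holds with $j'<j$ and
$i+j'\in\{j,j+1\}$. In both cases $i\neq 0$, and the number of terms is bounded in terms of $n$. By Theorem
\ref{vanishing}, both arrows are almost isomorphisms and the last term has bounded torsion.
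Hence so does the first.

The morphism $\eta^j:K\to K[2j]$ maps the diagram \eqref{edge} for $-j$ to the one for $j$. So it remains to consider
$\eta^j:\pH^{-j}(K)\to\pH^j(K)$. By the relative hard Lefschetz theorem over $\Qlb$, there is a map in the opposite
direction such that both compositions are $\ell^e$, for some $e=e(\ell)$. By Theorem \ref{RHL} we can take $e=0$
for almost all $\ell$. Thus the induced map on the last terms of \eqref{edge} is an almost isomorphism.
\end{proof}

\ssec{Proof of Theorem \ref{characters}}

Let $a:X\to A$ be an Albanese morphism. The map $\pi_1(X)^{ab}\to\pi_1(A)$ is surjective with finite
kernel (\cite{KL}, Lemma 5). So $a^*$ is injective, and $\Pi(X)$ is a finite union of sets
$\chi_0\cdot a^*\Pi(A)$.

Apply Proposition \ref{induction} to each of them, and compare orders as in Step 2. We obtain $N$ and $c$ such
that $N\cdot\epsilon(\ell,\chi)^c$ annihilates the modules in question for all $\chi\in\Pi(X)$.
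If $\ell>c$, then $(1-\zeta_\ell)^c$ divides $\ell$. The primes $\ell\leq c$ are taken care of by
replacing $N$ with $N\cdot(c!)^c$. \qed

\ssec{Proof of Theorem \ref{main}}

Let $u:Y\to X$ have Galois group $G$, and let $\bO$ contain the $d$-th roots of unity. The Fourier transform on $G$
gives maps of local systems
$$u_*\bO\to\bigoplus_{\chi}L_\chi\to u_*\bO,$$
where $\chi$ runs over the characters of $G$, whose composition is multiplication by $d$. By Theorem \ref{characters},
$Nd$ annihilates the torsion and the kernel and cokernel of $\eta^j$ for the middle term. As in Step 1 above, $Nd^2$ does so
for $u_*\bO$. \qed

\ssec{Proof of Corollary \ref{mod l}}

The monodromy group $G$ has order prime to $\ell$, so $V$ lifts to an $\bO$-local system $\widetilde V$ with the same monodromy
group. By Jordan's theorem, $G$ has an abelian normal subgroup of index at most some constant $J(r)$. On the corresponding cover
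$X_1\to X$, the sheaf $\widetilde V$ is a sum of sheaves $L_\chi$ with $\ell\nmid \ord(\chi)$.

Since $\pi_1(X)$ is topologically finitely generated, there are finitely many possibilities for $X_1$. For $\ell>J(r)$, the module
$H^*(X,\widetilde V)$ is a direct summand of $H^*(X_1,\widetilde V)$, compatibly with $\eta$. By Theorem \ref{characters}, it is
torsion-free and satisfies hard Lefschetz once $\ell$ exceeds a bound independent of $V$. It remains to reduce modulo $\varpi$. \qed

\section{The vanishing result} \label{sect vanishing}

\ssec{}

We first work with a single prime $\ell$, keeping track of the constants. We assume that $g=\dim A>0$.

Let $C=\chi_0\cdot q^*\Pi(A/B)$ be a proper coset and $\chi\notin C$. The image of $\pi_1(B)$ under
$\chi\chi_0^{-1}$ is a non-trivial finite cyclic group. Choose a generator $\zeta$ and set
$\delta_C(\chi)=1-\zeta$. This element is a unit unless the order of $\zeta$ is a power of $\ell$, in which case it divides
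$1-\zeta_\ell$. Hence
\begin{equation} \label{delta}
\delta_C(\chi)\ \text{ divides both }\ \ell\ \text{ and }\ \ord(\chi_0)\cdot\epsilon(\ell,\chi).
\end{equation}

\begin{lem} \label{lattice}
Let $G$ be a torsion-free perverse $\bO$-sheaf such that $G_\QQ$ is of type $C$. For $\chi\notin C$, the module
$H^*(A,G_\chi)$ is annihilated by $\delta_C(\chi)^{2g+1}$.
\end{lem}

\begin{proof}
Write $q^\dagger=q^*[\dim B]$. Since $q$ is smooth with connected fibers, $q^\dagger$ is exact and fully faithful on
perverse sheaves. On torsion perverse sheaves, which have finite length, its image is stable under subquotients
(\cite{BBD}, 4.2.5 and 4.2.6).

By assumption, $G_{\chi_0}$ embeds with torsion cokernel into $q^\dagger Q_0$, for some perverse $\bO$-sheaf $Q_0$.
The cokernel is a quotient of $q^\dagger(Q_0/\varpi^cQ_0)$ for large $c$, so it lies in the image of $q^\dagger$.
By full faithfulness, $G_{\chi_0}\simeq q^\dagger Q$ for some $Q\subset Q_0$. With $\theta=\chi\chi_0^{-1}$ we get
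$$R\Gamma(A,G_\chi)\simeq R\Gamma(A/B,Q\otimes q_*L_\theta)[\dim B].$$

The stalks of $R^iq_*L_\theta$ are isomorphic to $H^i(B,\theta)$. Consider the pull-back of $L_\theta$ under the sum map
$B\times B\to B$, and its $i$-th direct image along the first projection. This sheaf is constant, as one sees from the automorphism
$(b,b')\mapsto(b,b+b')$. It is also isomorphic to $L_\theta|_B\otimes H^i(B,\theta)$. Therefore $\delta_C(\chi)$
annihilates $H^i(B,\theta)$.

The complex $q_*L_\theta$ has at most $2g+1$ non-zero cohomology sheaves. So $\delta_C(\chi)^{2g+1}$ acts on it by zero.
\end{proof}

\begin{prop} \label{estimate}
Let $P$ be a torsion-free perverse $\bO$-sheaf on $A$. Put $r=g+1$ and $F_i=\pH^i(P^{*r})$. Let $e\geq0$, and let
$C_1,\dots,C_s$ be proper cosets, not necessarily distinct. Assume that for every $i>0$:

\smallskip

\noindent{\em (a)} $\ell^e$ annihilates the torsion subobject of $F_i$;

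\smallskip

\noindent{\em (b)} $(F_i)_\QQ$ has a filtration with $s$ successive quotients (possibly zero), the $t$-th of which is of type $C_t$.

\smallskip

\noindent Then for $\chi\notin C_1\cup\dots\cup C_s$ and $i>0$, the module $H^i(A,P_\chi)$ is annihilated by
$$\alpha=\Bigl(\ell^e\cdot\prod_{t=1}^s\delta_{C_t}(\chi)^{2g+1}\Bigr)^{g^2}.$$
\end{prop}

\begin{proof}
For $i>0$, the filtration in (b) induces a filtration of $F_i$ modulo torsion, with torsion-free successive quotients. By Lemma
\ref{lattice}, the expression in parentheses annihilates $H^*(A,(F_i)_\chi)$. The fibers of the sum map $A^r\to A$ have
dimension $g^2$, so $F_i=0$ for $i>g^2$. Hence $\alpha$ annihilates the cohomology of $\ptau_{>0}(P^{*r})_\chi$.

An object of $\pD^{\leq0}(A,\bO)$ has no cohomology in degrees greater than $g$. So $\alpha$ annihilates
$H^m(A,(P^{*r})_\chi)$ for $m>g$. By \eqref{kunneth} this module is $H^m(M^{\otimes r})$, where $M=R\Gamma(A,P_\chi)$.

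Since $\bO$ is a discrete valuation ring, $M$ is the direct sum of its shifted cohomology modules. Therefore the ordinary tensor power
$H^i(M)^{\otimes r}$ is a direct summand of $H^{ri}(M^{\otimes r})$. If $i>0$, then $ri>g$, so $\alpha$ annihilates
$H^i(M)^{\otimes r}$. Finally, a finitely generated $\bO$-module has the same annihilator as its tensor powers.
\end{proof}

To handle the degrees $i\leq0$ we will use the exact sequence given by Verdier duality:
\begin{equation} \label{duality}
0\to\operatorname{Ext}^1\bigl(H^{1-i}(A,(\DD P)_{\chi^{-1}}),\bO\bigr)\to H^i(A,P_\chi)\to
\operatorname{Hom}\bigl(H^{-i}(A,(\DD P)_{\chi^{-1}}),\bO\bigr)\to0.
\end{equation}
It shows that a non-zero scalar which annihilates $H^i(A,(\DD P)_{\chi^{-1}})$ for all $i>0$ also annihilates
$H^i(A,P_\chi)$ for $i<0$, and the torsion of $H^0(A,P_\chi)$.

\begin{cor} \label{single}
Let $P$ be a perverse $\bO$-sheaf with $P_\QQ$ arithmetic. There are a finite union of proper cosets and an integer $e$ such
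that, for $\chi$ outside this union, $\ell^e$ annihilates $H^i(A,P_\chi)$ for $i\neq0$, and the torsion of $H^0(A,P_\chi)$.
\end{cor}

\begin{proof}
We may assume that $P$ is torsion-free. By Lemmas \ref{convolution} and \ref{negligible}, both $P$ and $\DD P$ satisfy the
hypotheses of Proposition \ref{estimate}, for a suitable exponent and list of cosets. Now use \eqref{delta} and \eqref{duality}.
\end{proof}

After inverting $\ell$, this is the vanishing theorem of \cite{We} for characters of finite order.

\ssec{Proof of Theorem \ref{one prime}}

We claim that for any $K\in D(A,\bO)$ with $K_\QQ$ arithmetic, one power of $\ell$ annihilates the torsion of $H^*(A,K_\chi)$
for all $\chi\in\Pi(A)$. The theorem is the case of $a_*\Zl$ and $a_!\Zl$.

We use induction on $g$, the case $g=0$ being clear. Apply Corollary \ref{single} to each $\pH^j(K)$. For $\chi$ outside the
resulting cosets, the claim follows from the diagram \eqref{edge}, as in Step 3 of Proposition \ref{induction}. For $\chi$ in one
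of the cosets $\chi_0\cdot q^*\Pi(A/B)$, apply the induction hypothesis to $q_*K_{\chi_0}$. \qed

\ssec{}

We now let $\ell$ vary. The first point is that the cosets can be chosen once and for all.

\begin{prop} \label{independence}
Let $Z$ be a connected smooth projective variety, and $\sigma:Z\to A$ a morphism. There are proper cosets $C_1,\dots,C_s$ such
that, for every $\ell$, each negligible simple constituent of $\bigoplus_j\pH^j(\sigma_*\Qlb)$ is of type $C_t$ for some $t$.
\end{prop}

\begin{proof}
Let $b(\chi)$ be the sum of the ranks of the modules $H^i(Z,\sigma^*\chi)$. It does not depend on $\ell$. Indeed, these ranks are
multiplicities of a character in the cohomology of a cyclic cover of $Z$. The trace of an automorphism on each cohomology group
of a smooth projective variety is an integer independent of $\ell$, by \cite{KM} and specialization to a finite field.

For a given $\ell$, let $F$ run over the simple constituents of $\bigoplus_j\pH^j(\sigma_*\Qlb)$, with multiplicities. By the
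decomposition theorem,
\begin{equation} \label{betti}
b(\chi)=\sum_F\dim H^*(A,F_\chi)\ \geq\ \sum_F\Eu(F).
\end{equation}
By Corollary \ref{single}, applied to integral forms of the $F$, equality holds outside a finite union of proper cosets.
By Lemma \ref{cosets}(1), the right-hand side is therefore the minimum of the function $b$.

Let $J$ be the set of $\chi$ at which $b$ is not minimal. It does not depend on $\ell$. Using any one prime, we find proper cosets
$C_1,\dots,C_s$ whose union contains $J$.

Now let $\ell$ be arbitrary, $F$ a negligible constituent, and $C$ the coset given by Lemma \ref{negligible}. For $\chi\in C$ we have
$\dim H^*(A,F_\chi)>0=\Eu(F)$, so the inequality \eqref{betti} is strict. Thus $C\subset J$, and Lemma \ref{cosets}(2) applies.
\end{proof}

\ssec{Proof of Theorem \ref{vanishing}}

Put $r=g+1$, and define $\sigma:X^r\to A$ by $\sigma(x_1,\dots,x_r)=a(x_1)+\dots+a(x_r)$. Then
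$$K^{*r}\simeq\sigma_*\Zl[rn].$$
Let $C_1,\dots,C_s$ be the cosets given by Proposition \ref{independence} for $\sigma$. We enlarge the list so that it is stable
under $\chi\mapsto\chi^{-1}$. Below, $\chi$ runs over the complement of their union.

Let $P_j$ be the quotient of $\pH^j(K)$ by its torsion subobject. By Theorem \ref{RHL}, this subobject is zero for almost all $\ell$.
So it is enough to prove the theorem with $P_j$ in place of $\pH^j(K)$.

We check the hypotheses of Proposition \ref{estimate} for $P_j$. For every $\ell$, the complex $(P_j)_\QQ[-j]$ is a direct summand of $K_\QQ$.
So $\pH^i(P_j^{*r})_\QQ$ is a direct summand of $\pH^{i+rj}(K^{*r})_\QQ$, and in particular is semisimple. For $i>0$ its constituents
are negligible by Lemma \ref{convolution}. Hence it is a direct sum of $s$ perverse sheaves, of types $C_1,\dots,C_s$. This gives (b).

For almost all $\ell$, Theorem \ref{RHL} applied to $a$ shows that $P_j[-j]$ itself is a direct summand of $K$. Then
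$\pH^i(P_j^{*r})$ is a direct summand of $\pH^{i+rj}(K^{*r})$. The latter is torsion-free for almost all $\ell$, by Theorem \ref{RHL}
applied to $\sigma$. This gives (a), with $e=0$ for almost all $\ell$.

By Proposition \ref{estimate} and \eqref{delta}, the families $H^i(A,(P_j)_\chi)$ are bounded for $i>0$.

Finally, $K$ is self-dual. So $\DD P_j$ and $P_{-j}$ are isomorphic after inverting $\ell$. For almost all $\ell$ they are isomorphic,
by the decomposition in Theorem \ref{RHL}. Hence the families $H^i(A,(\DD P_j)_{\chi^{-1}})$, $i>0$, are bounded as well, and
we conclude by \eqref{duality}. \qed

\section{Relative hard Lefschetz with integral coefficients} \label{sect RHL}

\ssec{} \label{manifolds}

To prove Theorem \ref{RHL}, we will construct an exact faithful functor on perverse sheaves which turns $\pH^j(K)$ into
a part of the cohomology of a cyclic cover of $X$. In characteristic $p$ this cover need not be smooth, so we need the following notion.

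A reduced scheme $Z$ of finite type and pure dimension $n$ over an algebraically closed field is a \emph{homology manifold} if, for
every $\ell$, its dualizing complex is isomorphic to $\Zl[2n]$. This property passes to schemes smooth over $Z$.

It also passes to the reduced geometric generic fiber of a morphism from $Z$ to a smooth irreducible variety $T$. Indeed, the dualizing
complex of this fiber is the restriction of that of $Z$, shifted by $-2\dim T$.

\begin{prop} \label{absolute}
Let $Z$ be a projective homology manifold of dimension $n$ over an algebraically closed field, and $\eta$ an ample class. For almost all $\ell$,
the module $H^*(Z,\Zl)$ is torsion-free, and the maps $\eta^j:H^{n-j}(Z,\Zl)\to H^{n+j}(Z,\Zl)$ are isomorphisms.
\end{prop}

We postpone the proof to the Appendix.

\ssec{}

Composing $f$ with a closed embedding, we may assume that $Y=\PP^\nu$. Choose $m\in\{2,3\}$ different from $p$, and assume
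$\ell\neq m$. Let $\mathcal M=\mathcal O(\nu+1)$, and let $V$ be the affine space $H^0(Y,\mathcal M^{\otimes m})$. Consider
$$\mathcal Y=\{(y,w,s)\ |\ y\in Y,\ w\in\mathcal M_y,\ s\in V,\ w^m=s(y)\}.$$
This is a bundle of affine spaces over the total space of $\mathcal M$. So $\mathcal Y\to Y$ is smooth, of relative dimension $\dim V$.

Let $\Omega$ be an algebraic closure of $k(V)$, and $Y'$ the corresponding geometric generic fiber of $\mathcal Y\to V$.
It carries an action of $\mu_m$. For a complex $F$ on $Y$, let $F'$ be its pull-back to $Y'$. We define $\Phi(F)$ by the decomposition
$$R\Gamma(Y',F')=R\Gamma(Y',F')^{\mu_m}\oplus\Phi(F).$$
The functor $F\mapsto F'$ is a smooth pull-back followed by restriction to a geometric generic fiber. The shifts cancel, so it commutes
with Verdier duality. Hence $\Phi(\DD F)$ is dual to $\Phi(F)$.

Let $\mathcal U\subset Y\times V$ be the locus $s(y)\neq0$, and $h:\mathcal U\to V$ the projection, which is an affine morphism. The finite map
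$\pi:\mathcal Y\to Y\times V$ is a $\mu_m$-torsor over $\mathcal U$, and is totally ramified over the complement. Thus the non-invariant part of
$\pi_*\Zl$ is the extension by zero of a local system $\mathcal L$ of rank $m-1$ on $\mathcal U$. Consequently, $\Phi(F)$ is the geometric
generic stalk of
$$T(F)=h_!(\operatorname{pr}_Y^*F\otimes\mathcal L).$$

\begin{lem} \label{fiber functor}
If $F$ is a non-zero perverse $\Fl$-sheaf on $Y$, then $\Phi(F)$ is non-zero and concentrated in degree $0$.
\end{lem}

\begin{proof}
By Artin's theorem (\cite{BBD}, 4.1.2), $T(F)[\dim V]$ belongs to $\pD^{\geq0}(V)$. So $T(F)$ has no cohomology sheaves in negative degrees,
and $\mathcal H^0(T(F))$ has no non-zero subsheaf with nowhere dense support. The first statement, applied to $F$ and $\DD F$, shows that $\Phi(F)$ lies
in degree $0$. By the second, to prove that $\Phi(F)\neq0$ it is enough to find one $s\in V(k)$ at which $\mathcal H^0(T(F))$ has a non-zero stalk.
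We use a flag of hyperplanes, in the manner of \cite{Be}.

Let $d$ be the dimension of the support of $F$, and $y$ a closed point with $\mathcal H^{-d}(F)_y\neq0$. Choose linear forms $x_1,\dots,x_d$
vanishing at $y$, whose common zero locus meets the support in a finite set. Choose also a linear form $x_0$ with $x_0(y)\neq0$. Take
$$s=(x_0^{\nu+1-d}x_1\cdots x_d)^m.$$
For $0\leq i\leq d$, let $U_i\subset Y$ be defined by
$$x_0\cdots x_i\neq0,\qquad x_{i+1}=\dots=x_d=0.$$
Then $h^{-1}(s)=U_d$. Since $s$ is an $m$-th power, $\mathcal L$ is constant on this fiber. So we have to show that $H^0_c(U_d,F)\neq0$.

For $i\geq1$, the union $W_i=U_i\cup U_{i-1}$ is affine, and $U_{i-1}$ is closed in it, with complement $U_i$. Moreover, $W_i$ is cut out by
$d-i$ equations in an open subset of $Y$, so $F|_{W_i}\in\pD^{\geq i-d}$ (\cite{BBD}, 4.1.10). By Artin's theorem $H_c^{i-1-d}(W_i,F)=0$. Hence the boundary map
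$$H_c^{i-1-d}(U_{i-1},F)\to H_c^{i-d}(U_i,F)$$
is injective. Composing these maps, we embed $H^{-d}_c(U_0,F)$ into $H^0_c(U_d,F)$. The former group is non-zero, because
$F|_{U_0}$ has finite support and $y\in U_0$.
\end{proof}

\ssec{Proof of Theorem \ref{RHL}}

Let $P$ be a perverse $\Zl$-sheaf on $Y$. If $P$ is torsion, then $\Phi(P)$ lies in degree $0$, by Lemma \ref{fiber functor} and d\'evissage.
If $P$ is torsion-free, the same is true, because the reduction of $\Phi(P)$ modulo $\ell$ lies in degree $0$. So $\Phi$ is t-exact. If
$P\neq0$, then $\Phi(P)$ surjects onto $\Phi(P/\ell P)\neq0$. Thus $\Phi$ is exact and faithful on perverse $\Zl$-sheaves.

Let $X'$ be the reduced geometric generic fiber of $X\times_Y\mathcal Y\to V$. The source of this map is smooth, so $X'$ is a projective
homology manifold of dimension $n$ over $\Omega$. It is finite over $X_\Omega$, so $\eta$ is ample on it. Note that $X'$ does not depend on $\ell$.

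By t-exactness and proper base change, $\Phi(\pH^j(K))=H^j(\Phi(K))$ is the non-invariant summand of $H^{n+j}(X',\Zl)$, compatibly with $\eta$.
By Proposition \ref{absolute}, for almost all $\ell$ the functor $\Phi$ takes multiplication by $\ell$ on $\pH^j(K)$ to an injection, and
$\eta^j:\pH^{-j}(K)\to\pH^j(K)$ to an isomorphism. Since $\Phi$ is exact and faithful, the first two assertions of the theorem follow.
The third follows from the second by Deligne's decomposition criterion \cite{De2}. \qed

\section{Appendix: Proof of Proposition \ref{absolute}}

We follow Deligne's derivation of hard Lefschetz from the semisimplicity of monodromy (\cite{De1}, 4.1). Besides Gabber's theorem, the input is
the following result (\cite{CHT}, Theorems 1.1 and 1.3).

\begin{thm} \label{CHT}
Let $T$ be a smooth connected variety over an algebraically closed field. Consider a smooth proper scheme over $T$, and let $H$ be the
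$\Zl$-cohomology of a geometric fiber. For almost all $\ell$, the group $\pi_1(T)$ acts semisimply on $H\otimes\Fl$, and
$$(H\otimes\Fl)^{\pi_1(T)}=H^{\pi_1(T)}\otimes\Fl.$$
\end{thm}

\ssec{} \label{alteration}

Let $Z$ be a projective homology manifold of dimension $n$; we again denote the ground field by $k$. The complex $\Fl[n]$ lies in $\pD^{\leq0}$ and is self-dual,
so it is perverse. Similarly, $\QQ_\ell[n]$ is the intersection complex of $Z$.

The Borel--Moore homology of $Z$ in degree $2n$ is free on the irreducible components, and is also isomorphic to $H^0(Z,\Zl)$. So the connected
components are irreducible, and the fundamental class identifies $\Zl[2n]$ with the dualizing complex. In particular, Poincar\'e duality holds on $Z$.

By \cite{dJ}, there is a smooth projective $Z'$ and a map $\pi:Z'\to Z$ which is an alteration over each component. Duality gives a map $\pi_*$ on cohomology, and
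$\pi_*\pi^*$ is multiplication by the degree on each component. So for almost all $\ell$, the module $H^*(Z,\Zl)$ is canonically a direct summand of
$H^*(Z',\Zl)$. By \cite{Ga}, it is torsion-free for almost all $\ell$.

\ssec{}

We prove hard Lefschetz by induction on $n$, over all algebraically closed fields. The case $n=0$ is trivial. Discarding finitely many primes, we may assume
that $\eta$ is the hyperplane class of an embedding $Z\subset\PP$.

Let $\mathcal Z\subset Z\times\PP^\vee$ be the universal hyperplane section. It is a projective bundle over $Z$, hence a homology manifold. Let $\Omega$ be an algebraic
closure of $k(\PP^\vee)$, and $W$ the geometric generic fiber of $\mathcal Z\to\PP^\vee$. It is reduced by Bertini's theorem, and is a homology manifold of dimension $n-1$ by
Sect.~\ref{manifolds}. Take $\ell$ so large that $Z$ and $W$ have torsion-free cohomology and $W$ satisfies hard Lefschetz.

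By Poincar\'e duality, we have to show that for $j\geq1$ the pairing
\begin{equation} \label{pairing}
(x,y)\mapsto\int_Z x\,y\,\eta^j=\int_W x\,y\,\eta^{j-1}
\end{equation}
on $H^{n-j}(Z,\Zl)$ is perfect. The complement of $W$ in $Z_\Omega$ is affine. So by Artin's theorem, the restriction $H^i(Z)\to H^i(W)$ is bijective
for $i<n-1$ and injective for $i=n-1$, with coefficients in $\Fl$ or $\Zl$. For $j\geq2$ the assertion thus follows from hard Lefschetz on $W$.

\ssec{}

It remains to treat $j=1$. Put
$$I=H^{n-1}(Z,\Zl)\ \subset\ H=H^{n-1}(W,\Zl),\qquad \Gamma=\operatorname{Aut}(\Omega/k(\PP^\vee)).$$
We claim that $I=H^\Gamma$. By the global invariant cycle theorem, $H^\Gamma\otimes\QQ_\ell$ is the image of $H^{n-1}(\mathcal Z,\QQ_\ell)$. The cohomology ring of
$\mathcal Z$ is generated by that of $Z$ and by the hyperplane class of $\PP^\vee$, which vanishes on $W$. So $I$ has finite index in $H^\Gamma$. On the other hand, $H/I$ is
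torsion-free, because $I\otimes\Fl\to H\otimes\Fl$ is injective. This proves the claim.

Choose $W'\to W$ as in Sect.~\ref{alteration}. It is defined over a finite normal extension of $k(\PP^\vee)$. We can spread $W'$ out to a smooth projective scheme over a
smooth connected $k$-variety $T$, having this extension as its function field. The corresponding open normal subgroup $\Gamma'\subset\Gamma$ does not depend on $\ell$, and surjects
onto $\pi_1(T)$.

For almost all $\ell$, the module $H$ is a $\Gamma'$-equivariant direct summand of $H^{n-1}(W',\Zl)$. So both conclusions of Theorem \ref{CHT} hold for the action of $\Gamma'$ on $H$.
By averaging, they hold for $\Gamma$ when $\ell\nmid[\Gamma:\Gamma']$. Thus $H\otimes\Fl$ is a semisimple $\Gamma$-module, whose invariants are $I\otimes\Fl$.

The Poincar\'e pairing on $H\otimes\Fl$ is perfect and $\Gamma$-invariant. The invariants are orthogonal to all other isotypic components, so the pairing remains perfect on
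$I\otimes\Fl$. This restriction is the reduction of \eqref{pairing} for $j=1$, which finishes the proof. \qed

\end{document}
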